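\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\origin}{\mathfrak{o}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title[Bryant soliton blow-up by scalar comparison]{Bryant soliton blow-up of rotationally symmetric Ricci flow by scalar comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Di Giovanni proved that a rotationally symmetric Ricci flow on $\R^{n+1}$, $n\geq 2$, which has no minimal hyperspheres and is asymptotic to a cylinder, forms a Type-II singularity modelled on the Bryant soliton. We give a short proof based on comparison arguments for scalar equations in one space variable. It needs no entropy, reduced distance or differential Harnack inequality, and no classification of shrinking solitons or ancient solutions. It also shows that the curvature is not $O((T-t)^{-\alpha})$ for any $\alpha<2$.
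\end{abstract}

\maketitle
{\small\noindent\textbf{\textit{Keywords---}} Ricci flow; Bryant soliton; Type-II singularities; comparison principle.}

\section{Introduction}

A family of Riemannian metrics $g(t)$ is a Ricci flow if
\[
\partial_t g=-2\Ric_{g(t)}.
\]
When the maximal time of existence $T$ is finite, the singularity is called \emph{Type-I} if $(T-t)|\Rm|$ is bounded in space-time, and \emph{Type-II} otherwise \cite{formation}. Rotational symmetry has supplied examples of both kinds. On spheres, Type-I neckpinches were found by Angenent and Knopf \cite{AK}, and Type-II singularities by Gu and Zhu \cite{GZ} and by Angenent, Isenberg and Knopf \cite{AIK}. On $\R^{n+1}$, Wu \cite{Wu} constructed solutions whose curvature blows up like $(T-t)^{-\alpha}$, for any given $\alpha\geq2$, and whose tip is modelled on the Bryant soliton.

Di Giovanni \cite[Theorem 1.1]{DG} showed that a Type-II singularity with this model is forced by two soft conditions on the initial metric. Our purpose is to give an elementary proof of his theorem, in the following slightly sharper form.

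\begin{theorem}\label{main}
Let $n\geq2$ and let $g_0$ be a complete rotationally symmetric metric on $\R^{n+1}$ with bounded curvature. Suppose that $g_0$ has no minimal hyperspheres and is $C^0$-asymptotic to a round cylinder. Then the maximal Ricci flow $(g(t))_{0\leq t<T}$ starting at $g_0$ has the following properties.
\begin{itemize}
\item[(i)] $T<\infty$ and the singularity is Type-II. In fact
\[
\sup_{\R^{n+1}\times[0,T)}(T-t)^{\alpha}|\Rm|=\infty\qquad\text{for every }\alpha<2.
\]
\item[(ii)] There are times $\tau_i\to T$ such that the scalar curvatures $R_i=R(\origin,\tau_i)$ at the origin $\origin$ tend to $+\infty$, and the flows $(\R^{n+1},R_i\,g(\tau_i+t/R_i),\origin)$ converge to the Bryant soliton in the smooth pointed Cheeger--Gromov sense, on compact intervals of $t\in\R$.
\end{itemize}
\end{theorem}

Wu's examples show that (i) can fail for $\alpha=2$. As in \cite{DG}, the theorem implies the conjecture of Chow and Tian \cite[Conjecture 1.2]{Wu}, whose three-dimensional case was treated by Ding \cite{Ding} and by Y.~Zhang \cite{YZ}.

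\begin{corollary}\label{standard}
Conclusions \emph{(i)} and \emph{(ii)} hold for every standard solution in the sense of Lu and Tian \cite{LT}.
\end{corollary}

The proof in \cite{DG} goes through the general theory of singularities. Blow-up limits are obtained from Perelman's noncollapsing theorem \cite{Perelman}, and they are nonnegatively curved by \cite{Chen,ZHZ}. Type-I behaviour is excluded by the theorem of Enders, M\"uller and Topping \cite{EMT} and the classification of conformally flat shrinkers \cite{ZHZ}. The Type-II limit is then identified by Hamilton's theorem on eternal solutions \cite{eternal}, which rests on his matrix Harnack inequality, together with \cite{CC}. Alternatively one can use the classification of $\kappa$-solutions in \cite{Brendle,LZ}. The arguments of \cite{Ding,YZ} also depend on Perelman's theory.

We use none of these results. Write the metric as $ds^2+\phi^2\hat g$. Both halves of the theorem come from the slope $\phi_s$, which is positive.

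For (i), if $\sup|\Rm|^{1/2}$ were integrable in time, then distances from the origin could shrink only by a bounded amount. A barrier would keep $\phi_s$ away from zero near the origin, and this prevents any singularity.

For (ii), we regard the slope of an eternal blow-up limit as a function $v$ of the radius $r=\phi$ and of time. The equation for $v$ is linear in the pair $(v,1/v)$, so integration by parts gives a comparison principle on the whole half-line. Comparing $v$ with its own parabolic dilations shows that $v_t\leq0$. Hence $v$ converges as $t\to\infty$ to a stationary profile, which is that of the Bryant soliton.

Several ingredients are borrowed. The quantity $A$ below and its equation are due to Angenent and Knopf \cite{AK}. Lemmas \ref{pinching} and \ref{criterion} are variants of their estimates for necks and polar caps; for the latter compare also \cite{OW}. Lemmas \ref{basic} and \ref{scale} are essentially in \cite{DG} and are reproved here. The distance estimate \eqref{distance} is the radial case of \cite[Lemma 8.3]{Perelman}, and Hsiao \cite{Hsiao} has combined such estimates with the equation for $\phi_s$ to prove noncollapsing for short times. The choice of blow-up points is Hamilton's \cite[Section 16]{formation}, and the use of eternality to keep them near the origin appears in \cite{YZ}. The radius is used as a coordinate in \cite{OW,AIK,Wu,Brendle,LZ}. Finally, Section \ref{monotonicity} imports two devices from nonlinear diffusion: local $L^1$ comparison, as in Herrero and Pierre \cite{HP}, and the scaling argument of B\'enilan and Crandall \cite{BC}.

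\subsection*{Outline.} Section 2 collects the equations and maximum principles. Section 3 contains the a priori estimates and the proof of part (i). Part (ii) and Corollary \ref{standard} are proved in Section 4.

\section{Preliminaries}

Put $m=n-1\geq1$. A rotationally symmetric metric on $\R^{n+1}$ can be written as $ds^2+\phi^2\hat g$, where $s$ is the distance from $\origin$ and $\hat g$ is the unit round metric on $S^n$. The radius $\phi$ extends to a smooth odd function of $s$, and the slope
\[
u=\phi_s
\]
equals $1$ at $\origin$. The radial and spherical sectional curvatures and the scalar curvature are
\[
K=-\frac{u_s}{\phi},\qquad L=\frac{1-u^2}{\phi^2},\qquad R=n(2K+mL).
\]
These are smooth functions on $\R^{n+1}$, and $K=L$ at $\origin$. The hypersphere $\{s=\text{const}\}$ is minimal exactly when $u=0$ on it. Thus the hypotheses of Theorem \ref{main} give
\begin{equation}\label{hyp}
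u>0\quad\text{and}\quad\phi\leq r_0<\infty\qquad\text{at }t=0.
\end{equation}
If $u\geq0$ and $|K|\leq M$, then Sturm comparison for $\phi_{ss}=-K\phi$ and the monotonicity of $\phi$ yield
\begin{equation}\label{sturm}
\phi\geq\tfrac12\min\{s,M^{-1/2}\}.
\end{equation}

We take the following standard facts for granted, along with the strong maximum principle for scalar equations.
\begin{itemize}
\item[(a)] A complete metric of bounded curvature generates a unique maximal complete Ricci flow whose curvature is bounded on compact time intervals \cite{Shi,CZ}. By uniqueness, symmetries are preserved. If $T<\infty$, the curvature is unbounded on $[0,T)$. A bound for $|\Rm|$ on $[t-1,t]$ gives bounds for all $|\nabla^k\Rm|$ at time $t$ \cite{Shi}.
\item[(b)] Along such a flow, set $\Box=\partial_t-\Delta$. If $f$ and $c$ are bounded on compact time intervals, $\Box f\geq cf$ and $f\geq0$ initially, then $f\geq0$ \cite[Chapter 12]{book2}. In particular $R\geq\inf R_{g_0}$.
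\item[(c)] Up to scaling, $\R^{n+1}$ carries exactly one complete non-flat rotationally symmetric steady gradient Ricci soliton, the Bryant soliton, and its curvature is positive. This is a result about an ordinary differential equation; see \cite{Bryant} and \cite[Chapter 1]{book1}.
\end{itemize}

\subsection{Evolution equations.}
Time derivatives are taken at a fixed point of $\R^{n+1}$. For radial functions $\Delta=\partial_s^2+n(u/\phi)\partial_s$, and the Ricci flow reads
\begin{equation}\label{flow}
\phi_t=\phi_{ss}-m\frac{1-u^2}{\phi},\qquad s_t=-n\int_0^sK\,ds.
\end{equation}
In particular $[\partial_t,\partial_s]=nK\partial_s$, so that
\begin{equation}\label{slope}
u_t=u_{ss}+(n-2)\frac{u}{\phi}u_s+mLu.
\end{equation}
From \eqref{flow} and \eqref{slope} we get
\begin{equation}\label{box}
\Box u=\frac{R}{n}\,u,\qquad \Box\phi^2=-2m-4u^2.
\end{equation}

Define
\[
A=\phi^2(L-K),\qquad \LL=\partial_t-\partial_s^2-(n-4)\frac{u}{\phi}\,\partial_s+4m\frac{u^2}{\phi^2}.
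\]
Note that $A=O(\phi^4)$ at the origin. Differentiating \eqref{slope} once more gives the identity of \cite[Lemma 3.1]{AK},
\begin{equation}\label{eqA}
\LL A=0.
\end{equation}
By \eqref{slope}, $\LL(1-u^2)=2u_s^2-4u^2u_s/\phi+2mu^2L$. Since $\phi^2K=1-u^2-A$, it follows that
\begin{equation}\label{eqK}
\LL(\phi^2K)=2\phi^2K^2+\frac2n u^2R.
\end{equation}
Our barriers will be powers of $\phi$. For $0<\delta\leq4$, \eqref{flow} gives
\begin{equation}\label{power}
\LL\phi^\delta=\big[(4m+\delta(4-\delta))u^2-m\delta\big]\phi^{\delta-2}\geq m(4u^2-\delta)\phi^{\delta-2}.
\end{equation}

\subsection{Maximum principles.}
In this subsection $(g(t))_{0\leq t<T}$ is a complete rotationally symmetric flow, with curvature bounded on compact time intervals, such that $u\geq0$ and $\phi\leq r_0$ at $t=0$. On a compact time interval the metrics are uniformly equivalent. Therefore $\phi$, $u^2=1-\phi^2L$, $\phi^2K$ and $A$ are bounded there.

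\begin{lemma}\label{basic}
We have $u>0$ for $t>0$, and $\phi^2\leq r_0^2-2mt$. In particular $T\leq r_0^2/2m$.
\end{lemma}

\begin{proof}
By \eqref{box} and (b), both $u$ and $r_0^2-2mt-\phi^2$ remain nonnegative. As $u(\origin,t)=1$, the strong maximum principle gives $u>0$.
\end{proof}

\begin{lemma}\label{mp}
Let $f$ be a continuous radial function, smooth away from $\origin$ and bounded on compact time intervals. Suppose that $f\leq0$ at $t=0$ and at $\origin$, and that $\LL f\leq0$ wherever $f>0$. Then $f\leq0$ everywhere.
\end{lemma}

\begin{proof}
Fix $T'<T$. On $[0,T']$ we have $|s_t|\leq Cs$ by \eqref{flow} and $0\leq su/\phi\leq C(1+s)$ by \eqref{sturm}. Hence $W=e^{\gamma t}(1+s^2)$ satisfies $\LL W>0$ if $\gamma$ is large. For $\varepsilon>0$, the function $f-\varepsilon W$ is negative at $t=0$, at $\origin$ and near spatial infinity. At a first zero we would have $f>0$ and $\LL f\geq\varepsilon\LL W>0$, contrary to the hypothesis. So $f<\varepsilon W$ on $[0,T']$, and we let $\varepsilon\to0$.
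\end{proof}

\section{Estimates for flows with no minimal hyperspheres}

From now on $g(t)$ is the flow of Theorem \ref{main}. By \eqref{hyp}, Lemma \ref{basic} and (b),
\[
T<\infty,\qquad u>0,\qquad \phi\leq r_0,\qquad R\geq-C.
\]
In this section all constants are uniform on $\R^{n+1}\times[0,T)$.

\subsection{Scale-invariant bounds.}

\begin{lemma}\label{scale}
The functions $A$, $u$ and $\phi^2|\Rm|$ are bounded.
\end{lemma}

\begin{proof}
By \eqref{eqA}, Lemma \ref{mp} applies to $\pm A-\sup|A(\cdot,0)|$, so $A$ is bounded. The inequality
\[
(n+1)(1-u^2)-2A=\phi^2R/n\geq-C
\]
now bounds $u$. Hence $\phi^2L=1-u^2$ and $\phi^2K=1-u^2-A$ are bounded.
\end{proof}

The next estimate will make blow-up limits nonnegatively curved.

\begin{lemma}\label{pinching}
For each $\delta\in(0,1]$ there is $B>0$ such that $\phi^2K\geq-m\delta-B\phi^\delta$.
\end{lemma}

\begin{proof}
Let $b=m\delta+B\phi^\delta$ and $f=-\phi^2K-b$. Then $f<0$ at $\origin$, and also at $t=0$ if $B$ is large. By \eqref{power},
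\[
\LL b\geq-m\delta B\phi^{\delta-2}\geq-b^2/\phi^2.
\]
Where $f>0$ we have $\phi^4K^2>b^2$. Since $u^2R\geq-C$, equation \eqref{eqK} gives at such points
\[
\LL f\leq-\frac{2b^2}{\phi^2}+C+\frac{b^2}{\phi^2}\leq C-B^2r_0^{2\delta-2}.
\]
This is negative for large $B$, so Lemma \ref{mp} applies.
\end{proof}

\subsection{Type-II singularities.}
We first show that the slope has to degenerate where the radius is small.

\begin{lemma}\label{criterion}
There is no $c>0$ such that $u\geq c$ on the space-time region $\{\phi\leq c\}$.
\end{lemma}

\begin{proof}
We begin with an observation. For $\delta\in(0,4]$ and $\rho>0$,
\begin{equation}\label{improve}
4u^2\geq\delta\ \text{ on }\{\phi\leq\rho\}\qquad\Longrightarrow\qquad|A|\leq C\phi^\delta\ \text{ everywhere}.
\end{equation}
Indeed, for large $C$ the conclusion holds at $t=0$ and, by Lemma \ref{scale}, on $\{\phi\geq\rho\}$. By \eqref{eqA} and \eqref{power}, Lemma \ref{mp} then applies to $\pm A-C\phi^\delta$.

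Suppose that $c$ exists; we may assume $c\leq1/2$. At every time $\phi$ attains the value $c$, and $|L|\leq C$ at that point by Lemma \ref{scale}. On each time slice
\begin{equation}\label{dL}
\frac{dL}{d\phi}=-\frac{2A}{\phi^3}.
\end{equation}
Apply \eqref{improve} with $\delta=4c^2\leq1$ and integrate \eqref{dL} inwards from $\phi=c$. This gives $|L|\leq C\phi^{\delta-2}$ on $\{\phi\leq c\}$, that is, $|1-u^2|\leq C\phi^\delta$. Hence $4u^2\geq3$ on $\{\phi\leq\rho\}$ for some $\rho>0$, and \eqref{improve} now gives $|A|\leq C\phi^3$.

Integrating \eqref{dL} again, we find that $L$ and $K=L-A/\phi^2$ are bounded on $\{\phi\leq c\}$. They are bounded on $\{\phi\geq c\}$ by Lemma \ref{scale}. Since $T<\infty$, this contradicts (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Suppose that the sectional curvatures are bounded in absolute value by $M(t)=\Lambda(T-t)^{-\alpha}$, with $0\leq\alpha<2$. We may assume $M\geq1$. Note that $\int_0^T\sqrt M\,dt<\infty$.

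By \eqref{flow},
\[
\Box s=-n\Big(\int_0^sK\,ds+\frac u\phi\Big).
\]
The bracket has $s$-derivative $-u^2/\phi^2$, so it is at most its value at $\ell=\min\{s,M^{-1/2}\}$. By \eqref{sturm} and the bound on $u$, that value is at most $M\ell+C/\ell$. Thus
\begin{equation}\label{distance}
\Box s\geq-C\big(\sqrt M+1/s\big).
\end{equation}
The smooth function $\sigma=\sqrt{1+s^2}$ therefore satisfies $\Box\sigma=(s/\sigma)\Box s-\sigma^{-3}\geq-C_1\sqrt M$ for some $C_1>0$. Consequently
\[
w=3+C_1\int_t^T\sqrt{M(\tau)}\,d\tau-\sigma
\]
satisfies $\Box w\leq0$. It is negative for large $s$, and $w\geq1$ on $\{s\leq1\}$.

By \eqref{box} and the lower bound for $R$, we have $\Box(e^{Ct}u)\geq0$ for some $C$. Choose $\varepsilon>0$ with $u\geq\varepsilon w$ at $t=0$; this is possible because $u>0$ and $\{w(\cdot,0)\geq0\}$ is compact. The maximum principle on compact sets gives $e^{Ct}u\geq\varepsilon w$ for all $t<T$. So $u\geq c:=\varepsilon e^{-CT}$ on $\{s\leq1\}$. In particular $\phi\geq c$ at $s=1$, and hence $\{\phi\leq c\}\subset\{s\leq1\}$. This contradicts Lemma \ref{criterion}.
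\end{proof}

\section{Blow-up at the origin}

\subsection{Eternal limits.}
The exponential map at $\origin$ is a global diffeomorphism, so limits based at $\origin$ can be taken in a single chart.

\begin{lemma}\label{compact}
Let $g_j(t)$ be complete rotationally symmetric flows on $\R^{n+1}$ with $u\geq0$ and $|\Rm|\leq4$, defined on time intervals that exhaust $\R$. Write $g_j(t)$ in the normal coordinates of $g_j(0)$ at $\origin$. Then a subsequence converges in $C^\infty_{\rm loc}(\R^{n+1}\times\R)$ to a complete rotationally symmetric flow with $|\Rm|\leq4$. In the limit $u>0$, and $\phi(\cdot,t)$ is unbounded for every $t$.
\end{lemma}

\begin{proof}
By (a), all derivatives of the curvature are uniformly bounded on compact time intervals. The radius of $g_j(0)$, as an odd function of $s$, solves $\phi_{ss}=-K\phi$ with $\phi(0)=0$ and $\phi_s(0)=1$. It is therefore bounded in $C^k_{\rm loc}(\R)$ for every $k$, uniformly in $j$. So the coefficients of $g_j(0)$ are bounded in every $C^k$ on each ball, and by \eqref{sturm} they are uniformly positive definite there. Integrating $\partial_tg=-2\Ric$ extends these bounds to compact time intervals, as in \cite[Section 2]{compactness}. The Arzel\`a--Ascoli theorem gives the limit. It is complete at $t=0$, where $s$ is the coordinate radius, and hence at all times.

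In the limit $u\geq0$, so $u>0$ by \eqref{box} and the strong maximum principle. If $\phi$ were bounded at some time, then Lemma \ref{basic} would give the limit a finite lifespan.
\end{proof}

\begin{proposition}\label{model}
There are $t_j\to T$ and $\lambda_j\to\infty$ such that the flows $g_j(t)=\lambda_jg(t_j+t/\lambda_j)$ converge, as in Lemma \ref{compact}, to a flow $g_\infty(t)$ with $K\geq0$ which is not flat at $t=0$.
\end{proposition}

\begin{proof}
Let $T_j\nearrow T$. Choose $(p_j,t_j)\in\R^{n+1}\times[0,T_j)$ such that, with $\lambda_j=|\Rm|(p_j,t_j)$,
\[
\omega_j:=(T_j-t_j)\lambda_j\geq\frac12\sup_{\R^{n+1}\times[0,T_j]}(T_j-t)|\Rm|.
\]
Since the singularity is Type-II, $\omega_j\to\infty$. Hence $\lambda_j\to\infty$ and $t_j\to T$. The flow $g_j$ satisfies $|\Rm|\leq4$ on $[-\lambda_jt_j,\omega_j/2]$, so Lemma \ref{compact} provides a subsequential limit $g_\infty$.

For $g_j$, Lemma \ref{pinching} reads $\phi^2K\geq-m\delta-B\lambda_j^{-\delta/2}\phi^\delta$. Letting $j\to\infty$ and then $\delta\to0$, we obtain $K\geq0$ on $g_\infty$.

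The metric $g_j(0)$ has $|\Rm|=1$ at $p_j$, so its radius at $p_j$ is bounded independently of $j$, by Lemma \ref{scale}. The radius of $g_j(0)$ is increasing in $s$, and the radius of $g_\infty(0)$ is unbounded. It follows that the points $p_j$ stay at bounded $g_j(0)$-distance from $\origin$. Thus $|\Rm_{g_\infty(0)}|=1$ somewhere.
\end{proof}

\subsection{Monotonicity of the slope.}\label{monotonicity}
On any limit produced by Lemma \ref{compact}, $r=\phi\in[0,\infty)$ is a global radial coordinate at each time. Define the \emph{profile} $v(r,t)>0$ by $v(\phi,t)=u$, so that the metric at time $t$ is isometric to $v^{-2}dr^2+r^2\hat g$. The function $v$ is smooth, with $v=1$ and $v_r=0$ at $r=0$.

Since $\partial_s=v\partial_r$ and $v_t=u_t-\phi_tv_r$, equations \eqref{flow} and \eqref{slope} give
\[
v_t=v^2v_{rr}+\frac{m-v^2}{r}\,v_r+\frac{m(1-v^2)}{r^2}\,v.
\]
Dividing by $-v^2$, we obtain an equation which is linear in $v$ and $1/v$:
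\begin{equation}\label{diffusion}
\Big(\frac1v\Big)_t=-v_{rr}+\frac{v_r}{r}+\frac{mv}{r^2}+m\Big(\frac1{rv}\Big)_r.
\end{equation}

\begin{lemma}\label{comparison}
Let $v_1,v_2:[0,\infty)\times[t_0,\infty)\to(0,1]$ be smooth solutions of \eqref{diffusion} with $v_i=1$ and $\partial_rv_i=0$ at $r=0$. If $v_1\leq v_2$ at $t=t_0$, then $v_1\leq v_2$ for all $t\geq t_0$.
\end{lemma}

\begin{proof}
The functions $h=v_1-v_2$ and $H=1/v_2-1/v_1$ have the same sign. Both are $O(r^2)$ at $r=0$, and
\[
H_t=h_{rr}-\frac{h_r}{r}-\frac{mh}{r^2}+m\Big(\frac Hr\Big)_r.
\]
Fix a smooth $\chi\geq0$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[4,\infty)$. For $N>0$ put
\[
\psi(r,t)=\chi\Big(\frac{r^2+2m(t-t_0)}{N^2}\Big).
\]
Then $\psi_t=m\psi_r/r$ and $|\psi_{rr}+\psi_r/r|\leq C/N^2$, and $\psi=0$ for $r\geq2N$.

At a fixed time, let $(a,b)$ be a component of $\{h>0\}$. At a finite endpoint $h/r$ and $H/r$ vanish, also when $a=0$. Moreover $h_r(a)\geq0$, and $h_r(b)\leq0$ if $b<\infty$. Integration by parts therefore gives
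\[
\int_a^b(H\psi)_t\,dr\leq\int_a^bh\Big(\psi_{rr}+\frac{\psi_r}{r}-\frac{n\psi}{r^2}\Big)dr+\int_a^bH\Big(\psi_t-\frac{m\psi_r}{r}\Big)dr.
\]
The last integral is zero. Let $H_+=\max\{H,0\}$. The function $t\mapsto\int H_+\psi\,dr$ is locally Lipschitz. Summing over the components and using $h\leq1$, we get for almost every $t$
\[
\frac{d}{dt}\int_0^\infty H_+\psi\,dr=\int_{\{h>0\}}(H\psi)_t\,dr\leq\frac{C}{N^2}\cdot2N.
\]
As $H_+=0$ at $t_0$, it follows that $\int H_+\psi\,dr\leq2C(t-t_0)/N$. Letting $N\to\infty$ gives $H_+\equiv0$.
\end{proof}

The next statement does the work of Hamilton's Harnack inequality.

\begin{proposition}\label{monotone}
The profile $v$ of $g_\infty$ satisfies $v\leq1$ and $v_t\leq0$.
\end{proposition}

\begin{proof}
Since $K=-vv_r/r\geq0$, the function $v$ is nonincreasing in $r$. In particular $v\leq1$. For $t_0\in\R$ and $\mu\geq1$, the dilation
\[
v_\mu(r,t)=v\big(\mu r,\,t_0+\mu^2(t-t_0)\big)
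\]
also solves \eqref{diffusion}, and $v_\mu\leq v$ at $t=t_0$. By Lemma \ref{comparison}, $v_\mu\leq v$ for all $t\geq t_0$. Differentiating at $\mu=1$ gives
\[
rv_r+2(t-t_0)v_t\leq0.
\]
Now divide by $t-t_0$ and let $t_0\to-\infty$.
\end{proof}

\subsection{Convergence to the Bryant soliton.}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Apply Lemma \ref{compact} to the time translates $g_\infty(i+t)$, $i\in\mathbb N$. A subsequence converges to a flow $\bar g(t)$ with profile $\bar v$. The radii converge locally smoothly, and the limiting radius is a diffeomorphism of $[0,\infty)$ at each time. Hence $v(r,i+t)\to\bar v(r,t)$ along the subsequence. By Proposition \ref{monotone},
\[
\bar v(r,t)=\inf_{\tau\in\R}v(r,\tau)\leq v(r,0)\leq1.
\]
So $\bar v$ does not depend on $t$. Also $\bar v\not\equiv1$, because $g_\infty(0)$ is not flat.

Thus $\bar g(t)$ is the pull-back of one non-flat metric, $\bar v^{-2}dr^2+r^2\hat g$, by the radial diffeomorphisms $r=\phi(\cdot,t)$. Differentiating in $t$ shows that $\bar g$ is a steady soliton whose vector field is radial, and therefore a gradient. By (c), $\bar g$ is the Bryant soliton.

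For fixed $i$, the flows $g_j(i+t)$ converge to $g_\infty(i+t)$ as $j\to\infty$. We may therefore choose $j(i)\to\infty$ so that, along the subsequence above, the flows
\[
g_{j(i)}(i+t)=\lambda_{j(i)}\,g\big(\tau_i+t/\lambda_{j(i)}\big),\qquad\tau_i=t_{j(i)}+i/\lambda_{j(i)}\in(t_{j(i)},T),
\]
converge to $\bar g(t)$ in the pointed Cheeger--Gromov sense, with base point $\origin$. Then $\tau_i\to T$ and $R(\origin,\tau_i)/\lambda_{j(i)}\to R_{\bar g(0)}(\origin)>0$. Replacing $\lambda_{j(i)}$ by $R(\origin,\tau_i)$ changes the limit only by a scaling.
\end{proof}

\begin{proof}[Proof of Corollary \ref{standard}]
The initial metric of a standard solution is complete and rotationally symmetric, has bounded nonnegative curvature, and is asymptotic to a round cylinder. Its radius is thus bounded, positive for $s>0$ and concave, so $u\geq0$. By Lemma \ref{basic}, the conditions \eqref{hyp} hold at every positive time. Theorem \ref{main} applies to the flow restarted at any such time.
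\end{proof}

\end{document}
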